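\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\be{\mathbf{e}}
\def\R{\mathbb{R}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\cO{\mathcal{O}}

\begin{document}

\title{Ill-posedness at large temperature of a diffuse-interface model for
two-phase flows with thermo-induced Marangoni effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier--Stokes--Allen--Cahn system with temperature dependent
surface tension, whose global theory was developed under a smallness condition
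on the initial temperature. We show that large temperatures can make the problem
ill-posed. For large Prandtl and Lewis numbers we construct data, with the fluid
at rest, that admit a continuum of solutions. No external force is added, the
surface tension stays positive, the velocities are bounded, and the solutions
are smooth for positive times. In three dimensions the initial phase function
and temperature belong to $H^1\cap L^\infty$. In two dimensions we obtain finite
energy examples with temperature in $L^p$, for any given $p<\infty$, and examples
with bounded data. For the bounded examples, the same phase function gives at
most one solution of this kind when the temperature is small.
\end{abstract}

\section{Introduction}

A gradient of surface tension along an interface drags the adjacent fluid with
it. Sternling and Scriven \cite{SS} explained how this Marangoni stress can
amplify small disturbances and agitate two liquids that were brought into contact
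at rest. In this paper we prove that, in a standard diffuse-interface description,
such a motion can start without any disturbance.

The model was introduced in \cite{LSFY,SLX}. Let $\Omega\subset\R^d$, $d=2,3$, be
a bounded domain with smooth boundary $\Gamma$. The velocity $\bu$, pressure $P$,
phase function $\phi$ and relative temperature $\theta$ satisfy
\begin{align}
&\bu_t+\bu\cdot\nabla\bu-\mu\Delta\bu+\nabla P
 =-\nabla\cdot(\lambda(\theta)\nabla\phi\otimes\nabla\phi)+\theta\mathbf g,
 \qquad\nabla\cdot\bu=0,\label{ns}\\
&\phi_t+\bu\cdot\nabla\phi=\gamma(\Delta\phi-W'(\phi)),\label{ac}\\
&\theta_t+\bu\cdot\nabla\theta=\kappa\Delta\theta,\label{heat}\\
&(\bu,\phi,\theta)|_\Gamma=(\mathbf 0,1,0),\qquad
 (\bu,\phi,\theta)|_{t=0}=(\bu_0,\phi_0,\theta_0).\label{ini}
\end{align}
Here $W(\phi)=(\phi^2-1)^2/(4\varepsilon^2)$, the constant vector $\mathbf g$
accounts for buoyancy, and isotropic stresses are included in $P$. The surface
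tension obeys the E\"otv\"os rule
\[
\lambda(\theta)=\lambda_0(a-b\theta),\qquad \lambda_0,a>0,\quad b\ne0 .
\]
We take $\mu,\kappa,\gamma$ to be positive constants.

Since $\lambda$ varies, the work of the capillary stress is not balanced by the
change of the mixing energy. Wu and Xu \cite{WX} recovered an energy inequality,
and with it global solutions, for small $\|\theta_0\|_{L^\infty}$. Wu \cite{Wu}
allowed $\mu$ and $\kappa$ to depend on $\theta$. He obtained local strong
solutions for $d=2,3$ and, under a similar smallness condition, global weak and
strong solutions for $d=2$. His weak solutions start from
$\phi_0,\theta_0\in H^1\cap L^\infty$. For the Cahn--Hilliard variant with a singular
potential, Chen and Wu \cite{CW} recently proved the existence of global weak
solutions and a uniqueness theorem in two dimensions. Related models and their
sharp interface limits are treated in \cite{AMP,LT}. These results leave open
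whether anything actually goes wrong in \eqref{ns}--\eqref{ini} when the
temperature is large.

Our goal is to show that uniqueness does. We prove non-uniqueness from rest in
three dimensions within the regularity class of \cite{Wu} (Theorem \ref{th3}),
and in two dimensions for data just outside that class, including finite energy
data (Theorem \ref{th2}). Theorem \ref{thu} shows that the size of the temperature
is the cause. We do not decide whether smooth two dimensional solutions with large
temperature exist for all time.

The idea of deducing non-uniqueness from the instability of a scale invariant
solution is due to Jia and \v Sver\'ak \cite{JS} and Vishik \cite{Vi}. Albritton,
Bru\'e and Colombo carried it out for the three dimensional Navier--Stokes equations
with a singular force \cite{ABC}, also in bounded domains \cite{ABC2}. Hou, Wang and
Yang \cite{HWY} have given a computer-assisted argument without a force, for
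a singular initial velocity. Coiculescu and Palasek \cite{CP} obtained
non-uniqueness at critical regularity from a transfer of information from small to
large scales. We use both the instability principle and such a transfer. In our
examples, however, the initial velocity vanishes and all velocities are bounded, a
class in which the Navier--Stokes equations alone have at most one solution.

The main difficulty is to find an instability that works with positive surface
tension and can be verified by hand. We use the following mechanism, described
for $b>0$. A thin spherical shell carries a fine ripple of $\phi$ and is surrounded,
at some distance, by a cold layer. The ripple decays while the cold front approaches,
so the tension of the shell has a sharp peak in time. By symmetry the resulting force
is a gradient. But the height of the peak is very sensitive to any earlier flow, and a
weak incoming flow is converted into a much stronger impulse. We repeat this structure
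on a geometric sequence of scales. In a suitable limit the linearized problem has rank
one, and its dispersion relation is explicit.

Section 2 contains the notation and the main results. The unstable mode is
constructed in Section 3, and the nonlinear problem is treated in Section 4.

\section{Preliminaries and Main Results}

\subsection{Functional setup and notations}

We write $\mathbf H$ and $\mathbf V$ for the closures of the smooth compactly supported
solenoidal fields in $L^2(\Omega)$ and $H^1(\Omega)$, $\Pi$ for the Helmholtz projection
and $S$ for the Stokes operator in $\Omega$. The $L^2$-norm is $\|\cdot\|$, the H\"older
seminorm is $[\,\cdot\,]_\sigma$, and $G_\tau$ is the kernel of $e^{\tau\Delta}$ on $\R^d$.
We put $r=|x|$, $\be=x/r$ and $\nabla'=\nabla-\be\,\partial_r$. The letter $M$ denotes
an exponent that may be taken as large as we wish.

We use three standard facts. The kernel $O$ of $e^{\tau\Delta}\Pi$ on $\R^d$ is smooth
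up to $\tau=0$ for $x\neq0$, and
\begin{equation}\label{oseen}
|\partial_\tau^i\nabla^jO(x,\tau)|\le C(|x|+\sqrt\tau)^{-d-j-2i}.
\end{equation}
The Dirichlet heat semigroup in $\Omega$ satisfies, for $\tau\le1$ (see \cite{Lu}),
\begin{equation}\label{dir}
\|\nabla^je^{\tau\Delta_D}f\|_{L^q}\le C\tau^{-j/2}\|f\|_{L^q},\qquad j=0,1,\quad q=2,\infty .
\end{equation}
The $L^q$ theory of the Stokes semigroup \cite{Gi} and the Sobolev embedding give, for
every $\eta>0$ and $\tau\le1$,
\begin{equation}\label{stokes}
\|e^{-\tau S}\Pi(f+\nabla\cdot F)\|_{L^\infty}
\le C_\eta\tau^{-\eta}\big(\|f\|_{L^\infty}+\tau^{-1/2}\|F\|_{L^\infty}\big).
\end{equation}
In $L^2$ the same estimate holds with $\eta=0$.

\subsection{Main results}

\begin{definition}
A triple $(\bu,\phi,\theta)$ is a \emph{regular weak solution} on $[0,T]$ if
\begin{align*}
&\bu\in C([0,T];\mathbf H)\cap L^2(0,T;\mathbf V)\cap L^\infty(\Omega\times(0,T)),\\
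&\phi,\theta\in C([0,T];L^2)\cap L^2(0,T;H^1),\qquad|\phi|\le1,
\end{align*}
it takes the initial data, and it is a smooth solution of \eqref{ns}--\eqref{ini} in
$\overline\Omega\times(0,T]$. It has \emph{finite energy} if moreover
$\phi\in C([0,T];H^1)\cap L^2(0,T;H^2)$.
\end{definition}

We say that a statement holds \emph{for large Prandtl and Lewis numbers} if there are a
number $P_0$ and a function $L_0$ such that it holds whenever
\begin{equation}\label{sep}
\mu/\kappa\ge P_0,\qquad \kappa/\gamma\ge L_0(\mu/\kappa).
\end{equation}
The domain $\Omega$ and the constants $\lambda_0,a,b,\varepsilon,\mathbf g$ are arbitrary,
and $P_0,L_0$ do not depend on them.

\medskip
(A) \emph{Non-uniqueness in $3D$}.

\begin{theorem}\label{th3}
Let $d=3$. For large Prandtl and Lewis numbers there are $T>0$ and
$\phi_0,\theta_0\in H^1(\Omega)\cap L^\infty(\Omega)$, smooth except at one interior point,
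such that problem \eqref{ns}--\eqref{ini} with $\bu_0=\mathbf0$ has a continuum of
regular weak solutions of finite energy on $[0,T]$. They satisfy
\begin{equation}\label{prop}
\lambda(\theta)\ge\lambda_0a,\qquad\|\bu(t)\|_{L^\infty}\le t^{1/4},\qquad
\bu_t\in L^2(0,T;\mathbf V'),
\end{equation}
and $\phi,\theta$ are bounded and belong to
$C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)$.
\end{theorem}

(B) \emph{Non-uniqueness in $2D$}.

\begin{theorem}\label{th2}
Let $d=2$ and $2\le p<\infty$. For large Prandtl and Lewis numbers, depending on $p$,
there are data of each of the following two kinds, smooth except at one interior point,
for which problem \eqref{ns}--\eqref{ini} with $\bu_0=\mathbf0$ has a continuum of regular
weak solutions satisfying \eqref{prop} on some interval $[0,T]$.

(1) $\phi_0\in H^1(\Omega)\cap C(\overline\Omega)$ and $\theta_0\in L^p(\Omega)$. These
solutions have finite energy.

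(2) $\phi_0,\theta_0\in L^\infty(\Omega)\cap W^{1,q}(\Omega)$ for all $q<2$.
\end{theorem}

(C) \emph{Uniqueness for small temperature}.

\begin{theorem}\label{thu}
Let $d=2,3$ and $\theta_0\in L^\infty(\Omega)$. Let $\phi_0=\phi^\sharp+\phi^\flat$, where
$\phi^\sharp\in C^\infty(\overline\Omega)$ equals $1$ on $\Gamma$. There is
$c_0=c_0(\mu,\kappa,\gamma,\Omega)>0$ such that, if
\begin{equation}\label{small}
\lambda_0\big(a+|b|\|\theta_0\|_{L^\infty}\big)\|\phi^\flat\|_{L^\infty}^2\le c_0,
\end{equation}
there is at most one regular weak solution. The function $\phi_0$ in Theorems
\ref{th3} and \ref{th2}(2) can be chosen so that \eqref{small} holds for every initial
temperature bounded by $a/|b|$.
\end{theorem}

\begin{remark}
(1) In our bounded examples $\|\phi^\flat\|_{L^\infty}$ is arbitrarily small while
$\|\theta_0\|_{L^\infty}\|\phi^\flat\|^2_{L^\infty}$ is fixed; see \eqref{data}. So
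\eqref{small} is sharp up to the value of $c_0$.

(2) The data are radial. If $\Omega$ is a concentric ball and $\mathbf g=\mathbf0$, there
is a radial solution with $\bu\equiv\mathbf 0$, and the fluid may either stay at rest or
start to move.

(3) Restart two solutions from Theorem \ref{th3} at a time $s\downarrow0$. This gives
smooth data that are bounded in $L^\infty$ and have a common limit in
$\mathbf H\times H^1\times H^1$, while the solutions stay apart. So even smooth solutions
admit no stability estimate in terms of these norms alone.
\end{remark}

\section{Linear Instability}

In this section we work on $\R^d$. We fix $K=8$ and $\delta\in[0,\frac1{16}]$.

\subsection{Preliminaries}

\subsubsection{The background}
Introduce a large parameter $N$ and a small parameter $w$ by
\begin{equation}\label{par}
\kappa=\frac1{32N},\qquad\gamma=Nw^2 .
\end{equation}
Let $f$ be a radial Schwartz function whose Fourier transform is positive for
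$1<|\eta|<2$ and zero elsewhere, and let $f_\tau=e^{\tau\Delta}f$. Define
\[
\Phi^0(x,t)=w^{\frac32-d}\Big[\int_{|y|=1}f_{Nt}\Big(\frac{x-y}w\Big)dS(y)
-c_wf_{Nt}\Big(\frac xw\Big)\Big],
\]
where $c_w$ is determined by $\Phi^0(0,0)=0$. Since $f(0)>0$, we have $c_w=O(w^M)$.
The function $\Phi^0$ is radial and solves $\Phi^0_t=\gamma\Delta\Phi^0$. From
$|\nabla^jf_\tau(x)|\le Ce^{-\tau/2}(1+|x|)^{-M}$ we get
\begin{equation}\label{shell}
|\nabla^j\Phi^0|\le Cw^{\frac12-j}e^{-Nt/2}\big(1+|r-1|/w\big)^{-M}.
\end{equation}
As $w\to0$, the function $w^{-1/2}\Phi^0$ at $r=1+wy$ converges, with its
$y$-derivatives, to $\tilde f(y,Nt)=\int_{\R^{d-1}}f_{Nt}(y,y')\,dy'$. Hence
\begin{equation}\label{EE}
\int(\Phi^0_r)^2dr\to E(t):=\int_\R\tilde f_y^2\,dy,\qquad
w^2\!\int(\Phi^0_{rr})^2dr\to E_2(t):=\int_\R\tilde f_{yy}^2\,dy .
\end{equation}
By Plancherel's theorem, for every $\sigma>0$,
\begin{equation}\label{Eas}
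c_\sigma e^{-(2+\sigma)Nt}\le E(t)\le Ce^{-2Nt},\qquad 1\le\frac{E_2}E\le4,\qquad
\frac{E_2}E\to1\ \text{ as }Nt\to\infty .
\end{equation}

Let $\Lambda^0$ be a smooth radial function, positive for $\frac32<r<2$ and zero
elsewhere. Set
\begin{gather*}
\Phi=\sum_{k\in\mathbb Z}\Phi^k,\qquad\Phi^k(x,t)=K^{\delta k}\Phi^0(K^{-k}x,K^{-2k}t),\\
\Lambda_0=\sum_{k\in\mathbb Z}K^{-2\delta k}\Lambda^0(K^{-k}\cdot),\qquad
\Lambda=e^{\kappa t\Delta}\Lambda_0\geq0 .
\end{gather*}
The first series converges by \eqref{shell} and $|\Phi^0|\le C(|x|^2+t)$. With
$R=|x|+\sqrt t$ we have
\begin{equation}\label{bg}
|\Phi|\le CR^\delta,\qquad|\nabla\Phi|\le CR^{\delta-1},\qquad
|\nabla^j\Lambda|\le CR^{-2\delta-j}.
\end{equation}
The first two constants depend on $N$ and $w$. The last one does not depend on $w$.

\subsubsection{The linearized operator}
For a vector field $\bu$ on $\R^d\times(0,\infty)$, let
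\begin{gather*}
\varphi[\bu]=-\int_0^te^{\gamma(t-s)\Delta}(\bu\cdot\nabla\Phi)\,ds,\qquad
\varrho[\bu]=-\int_0^te^{\kappa(t-s)\Delta}(\bu\cdot\nabla\Lambda)\,ds,\\
F[\bu]=(B\Lambda+\beta)(\nabla\Phi\otimes\nabla\varphi+\nabla\varphi\otimes\nabla\Phi)
+B\varrho\,\nabla\Phi\otimes\nabla\Phi,\\
\cK\bu=-\cR\,\nabla\cdot F[\bu],\qquad\cR\mathbf f=\int_0^te^{\mu(t-s)\Delta}\Pi\mathbf f\,ds .
\end{gather*}
Here $B>0$ and $\beta\ge0$, and we always take $\beta=0$ if $\delta>0$. Let $X_\alpha$
be the space with norm $\operatorname{ess\,sup}_{t>0}t^{\frac12-\alpha}\|\bu(t)\|_{L^\infty}$.
For $\alpha>\delta$ and $\|\bu\|_{X_\alpha}\le1$, \eqref{bg} gives
\begin{equation}\label{lin}
|\nabla\varphi|\le Ct^{\alpha+\frac{\delta-1}2},\qquad|\varrho|\le Ct^{\alpha-\delta},\qquad
|F[\bu]|\le Ct^{\alpha-\frac{1+\delta}2}|\nabla\Phi|\le Ct^{\alpha-1}.
\end{equation}
By \eqref{oseen}, $\cK$ is bounded on $X_\alpha$. Its norm tends to zero as
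$\alpha\to\infty$, because $\int_0^1(1-s)^{-1/2}s^{\alpha-1}ds\to0$. Moreover $\cK$
commutes with the scaling
\[
(\cS\bu)(x,t)=K\bu(Kx,K^2t).
\]

\begin{proposition}\label{mode}
There are $\mu>0$ and $N_0$ with the following property. For $N\ge N_0$ and
$w\le w_0(N)$ there are $B,\beta_0>0$ such that, for all admissible $\beta\le\beta_0$,
the equation $\cK\bu=\bu$ has a complex solution $\bu\ne\mathbf0$ with
\begin{equation}\label{floq}
\cS\bu=z^{-1}\bu,\qquad|z|=K^{-2\alpha},
\end{equation}
for some $\alpha>1$, and $\bu\in X_\alpha$.
\end{proposition}

A change of the time unit multiplies $\mu,\kappa,\gamma$ by a common factor and
$B,\beta$ by its square. By \eqref{par}, Proposition \ref{mode} therefore provides a
background satisfying \eqref{bg}, and an unstable mode, for all coefficients that satisfy
\eqref{sep} with suitable $P_0$ and $L_0$.

\subsubsection{An invariant angular mode}
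Let $Y=x_1x_2/r^2$. Scalars $\hat g(r)Y$ and fields $\hat u(r)Y\be+\check u(r)\,r\nabla Y$
are said to be of type $Y$. These are the functions obtained by evaluating, at the matrix of
the form $x_1x_2$, a linear $O(d)$-equivariant map on traceless symmetric matrices. Since
the background is radial, $\varphi$, $\varrho$ and $\cK$ preserve type $Y$. For a solenoidal
field, $\partial_r(r^{d-1}\hat u)=2d\,r^{d-2}\check u$. So on $\frac12\le r\le2$,
\begin{equation}\label{gain}
|\hat u|+|\partial_r\hat u|\le C\|\bu\|_{L^\infty},\qquad
[\partial_r\hat u]_{1/4}\le C\|\bu\|_{C^{1/4}} .
\end{equation}
Let $\cX$ be the space of solenoidal fields of type $Y$ in $L^{4/3}(1,K^2;C^{1/4}(\R^d))$.
Given $z$, we extend each $\bu\in\cX$ to $t>0$ by \eqref{floq}. Then
\begin{equation}\label{ut}
\int_0^T\big(\|\bu\|_{L^\infty}+t^{1/8}[\bu]_{1/4}\big)dt\le CT^{\alpha+\frac12}\|\bu\|_\cX
\qquad(T>0),
\end{equation}
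and $\cK$ induces a bounded operator $\cK(z)$ on $\cX$, analytic in $0<|z|<K^{-2}$.
Below $z$ ranges over a compact subset $D$ of this punctured disc.

\subsection{Reduction to an operator of rank one}

For a field $U$ on $\R^d\times(0,\infty)$ and a function $g$ on $\R^d$, put
\[
\|U\|_*=\sum_{k\in\mathbb Z}K^{-2\alpha k}\|\cS^kU\|_{L^{4/3}(1,K^2;C^{1/4})},\qquad
|g|_q=\Big\|\sup_{|x|=r}|g|\Big\|_{L^q(dr)} .
\]
For $\frac34\le r\le\frac54$ and $s>0$, let $dS_r$ be the surface measure on $|x|=r$, and let
\[
U_{r,s}(t)=-\mathbf 1_{t>s}\,e^{\mu(t-s)\Delta}\Pi\,\nabla\cdot(Y\be\otimes\be\,dS_r)
\]
be the flow created by an impulse of tension on that sphere. We write $\equiv$ for equality
up to a gradient. We shall often use
\begin{equation}\label{rr}
\nabla\cdot(g\,\be\otimes\be)\equiv-\nabla'g+(d-1)g\,\be/r .
\end{equation}

\begin{lemma}\label{resp}
We have
\[
\|\cR(\mathbf f+\nabla\cdot F_1+\nabla\cdot F_2)\|_*
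\le C\int_0^\infty t^{-\alpha}\big(|\mathbf f|_1+|F_1|_\infty+t^{-\frac1{16}}|F_2|_8\big)dt .
\]
Moreover $\|U_{r,s}\|_*\le Cs^{-\alpha}$, and $U_{r,s}$ is continuous in $(r,s)$ for this norm.
\end{lemma}

\begin{proof}
By \eqref{oseen},
$\int_{|y|=r}|\nabla^jO(x-y,\tau)|\,dS\le C(||x|-r|+\sqrt\tau)^{-1-j}$. Hence a unit
impulse of the first or second kind at time $s$ creates a flow $U$ with
\[
\|U(t)\|_{L^\infty}\le C(t-s)^{-1/2},\qquad[U(t)]_{1/4}\le C(t-s)^{-5/8}.
\]
For the third kind, H\"older's inequality in $r$ gives an additional factor
$(t-s)^{-1/16}$. These singularities belong to $L^{4/3}$. So the norm of $\cS^kU$ on
$(1,K^2)$ is at most $C$, or $CK^{-k/8}$ for the third kind, and it vanishes unless
$K^{2k+2}>s$. Summation in $k$ and integration in $s$ give the estimate. By \eqref{rr},
$U_{r,s}$ comes from an impulse of the first kind. Its continuity follows from continuity for
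each $t\ne s$ and the uniform integrability just shown.
\end{proof}

Define
\begin{gather}
\ell(\bu)=\int_0^1\Big[\hat u\Big(1+\frac{1-s}2,s\Big)-\hat u(1,s)
-\frac{1-s}2\,\partial_r\hat u(1,s)\Big]ds,\label{ell}\\
V_z=\sum_{k\in\mathbb Z}z^k\cS^kU_{1,1}.\notag
\end{gather}
The next lemma is the core of the paper.

\begin{lemma}\label{rank}
Fix $\mu$, $D$ and $J>0$. Let $\beta=0$, and define $B=B(N)$ by
\begin{equation}\label{B}
BN\int_0^\infty\Lambda(1,t)E(t)\,dt=J,
\end{equation}
where $\Lambda(1,t)$ is the value on the unit sphere. Then
\[
\lim_{N\to\infty}\ \limsup_{w\to0}\ \sup_{z\in D,\ \|\bu\|_\cX\le1}
\big\|\cK(z)\bu+8J\ell(\bu)V_z\big\|_\cX=0 .
\]
\end{lemma}

\begin{proof}
Let $\|\bu\|_\cX\le1$, and put
\[
F^0=\Lambda(\nabla\Phi^0\otimes\nabla\varphi+\nabla\varphi\otimes\nabla\Phi^0)
+\varrho\,\nabla\Phi^0\otimes\nabla\Phi,\qquad U=-B\cR\,\nabla\cdot F^0 .
\]
By scaling, $\cK\bu=\sum_kz^k\cS^kU$. It therefore suffices to show that
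$\|U+8J\ell(\bu)U_{1,1}\|_*$ is small.

In Steps 1--4 we fix $N$, and constants may depend on it unless stated otherwise. We write
$Q=O_*(w^\sigma)$ if, for some $C$ and $m$,
\[
\int_0^T|Q(t)|\,dt\le Cw^\sigma T^{\alpha+\frac14}(1+T)^m\qquad\text{for all }T>0 .
\]
This property is preserved by convolution in time with a locally integrable power of $t$.
By \eqref{ut}, $\|\bu\|_{C^{1/4}}=O_*(1)$. If $\sigma>0$, a force for which one of the three
norms in Lemma \ref{resp} is $e^{-Nt/2}O_*(w^\sigma)$ contributes $o(1)$ to $\|U\|_*$ as
$w\to0$. We call such a force negligible.

\textbf{Step 1. Localization.}
Let $\Psi=\zeta(r)\Phi^0$, where the cut-off $\zeta$ is supported in
$\mathcal A=\{\frac34\le r\le\frac54\}$ and equals $1$ near $r=1$. Summing \eqref{shell}
over the scales, we find
\begin{equation}\label{far}
|\nabla\Phi|\le Cw^{-\frac12}t^{\frac{\delta-1}2}\ \text{ in }\R^d,\qquad
|\nabla(\Phi-\Psi)|\le Cw^M\ \text{ for }\tfrac12\le r\le2 .
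\end{equation}
From \eqref{bg}, \eqref{ut} and H\"older's inequality in time,
\begin{equation}\label{rho}
\|\varrho\|_{L^\infty}+t^{1/8}[\varrho]_{1/4}\le Ct^{\alpha-\delta}.
\end{equation}
Since $\gamma=Nw^2$, we also get
$\|\Lambda\|_{L^\infty}\|\nabla\varphi\|_{L^\infty}
+\|\varrho\|_{L^\infty}\|\nabla\Phi\|_{L^\infty}=O_*(w^{-3/2})$. Now
$|\nabla(\Phi^0-\Psi)|\le Cw^Me^{-Nt/2}$. So, up to a negligible term,
\begin{equation}\label{gh}
F^0=g\,\be\otimes\be+\be\otimes\mathbf h+\mathbf h\otimes\be,\qquad
g=2\Lambda\Psi_r\varphi_r+\varrho\Psi_r^2,\qquad\mathbf h=\Lambda\Psi_r\nabla'\varphi .
\end{equation}

\textbf{Step 2. The phase perturbation.}
Let $\xi$ be the radial displacement, linearized in $r$ at the unit sphere:
\[
\xi=Y\int_0^t\big[\hat u(1,s)+(r-1)\partial_r\hat u(1,s)\big]ds,\qquad
\Xi=\int_0^t\xi_r\,ds=\hat\Xi(t)Y .
\]
By \eqref{gain} and \eqref{ut}, on $\mathcal A$ and with $C$ independent of $N$,
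\begin{equation}\label{xi}
|\xi|+|\xi_r|\le Ct^{\alpha+\frac12},\qquad|\hat\Xi|\le Ct^{\alpha+\frac32}.
\end{equation}
Write
\begin{equation}\label{exp}
\varphi=-\xi\Psi_r+\chi+\varphi^e,\qquad\chi=-2\gamma\,\Xi\,\Psi_{rr}.
\end{equation}
With $\mathcal L=\partial_t-\gamma\Delta$ we compute
\begin{align*}
\mathcal L(-\xi\Psi_r)&=-\xi_t\Psi_r+2\gamma\xi_r\Psi_{rr}+\gamma\Psi_r\Delta\xi-\xi\mathcal L\Psi_r,\\
\mathcal L\chi&=-2\gamma\xi_r\Psi_{rr}+2\gamma^2\Psi_{rr}\Delta\Xi-2\gamma\Xi\,\mathcal L\Psi_{rr}.
\end{align*}
The terms $2\gamma\xi_r\Psi_{rr}$ cancel. The function $\mathcal L\Psi$ and its derivatives are
$O(w^M)$, so $\mathcal L\Psi_r=O(w^{3/2})$ and $\mathcal L\Psi_{rr}=O(w^{1/2})$. Hence
\[
\mathcal L\varphi^e=-\bu\cdot\nabla(\Phi-\Psi)-(\bu\cdot\be-\xi_t)\Psi_r+O_*(w^{3/2}),
\qquad\varphi^e|_{t=0}=0 .
\]
By \eqref{gain}, $|\bu\cdot\be-\xi_t|\le C|r-1|^{5/4}\|\bu\|_{C^{1/4}}$ on $\mathcal A$, so the
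second term is $O_*(w^{3/4})$. The first term is $O_*(w^M)$ for $\frac12\le r\le2$. Its
remaining part lies at distance at least $\frac14$ from $\mathcal A$, and beyond this distance
$G_{\gamma\tau}$ and $\nabla G_{\gamma\tau}$ have mass $O((\gamma\tau)^M)$. Duhamel's formula
and \eqref{far} give
\begin{equation}\label{phie}
\|\varphi^e\|_{L^\infty(\mathcal A)}=O_*(w^{3/4}),\qquad
\|\nabla\varphi^e\|_{L^\infty(\mathcal A)}=O_*(w^{-1/4}).
\end{equation}

\textbf{Step 3. The force.}
Let $\Sigma=\Lambda\Psi_r^2$, $q=\xi\Sigma$ and $\tilde\varrho=\varrho+\xi\Lambda_r$. Inserting
\eqref{exp} into \eqref{gh}, we obtain
\begin{gather*}
g=-q_r-\Sigma\xi_r+g_1+2\Lambda\Psi_r\varphi^e_r,\qquad
g_1=\tilde\varrho\,\Psi_r^2+2\Lambda\Psi_r\chi_r,\\
\mathbf h=-\nabla'q+\Lambda\Psi_r\nabla'\chi+\Lambda\Psi_r\nabla'\varphi^e .
\end{gather*}
For functions of type $Y$, the operator $\nabla'$ is bounded on each sphere in $\mathcal A$. By
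\eqref{shell} and \eqref{phie},
\[
|\Lambda\Psi_r\varphi^e_r|_1+|\Lambda\Psi_r\nabla'\varphi^e|_\infty
+|\Lambda\Psi_r\nabla'\chi|_8=e^{-Nt/2}O_*(w^{1/8}).
\]
These three terms are negligible; for the first one we use \eqref{rr}.

The terms containing $q$ are singular separately, but their sum is a curvature force. Indeed,
for tangential $\mathbf h$,
\[
\nabla\cdot(\be\otimes\mathbf h+\mathbf h\otimes\be)=\mathbf h_r+d\,\mathbf h/r+\be\,\nabla\cdot\mathbf h .
\]
Combine this with \eqref{rr}, with $\nabla'q_r-(\nabla'q)_r=\nabla'q/r$, and with
$q_r\be/r\equiv-\nabla'q/r+q\be/r^2$. The result is
\[
\nabla\cdot\big(q_r\,\be\otimes\be+\be\otimes\nabla'q+\nabla'q\otimes\be\big)
\equiv\big(\nabla\cdot\nabla'q+(d-1)q/r^2\big)\be .
\]
By \eqref{xi}, this force and the force due to $\Sigma\xi_r$ have norm $|\cdot|_1$ at most
$Ct^{\alpha+1/2}\int\Sigma\,dr$, with $C$ independent of $N$.

\textbf{Step 4. The limit $w\to0$.}
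The remaining term $g_1$ contributes $B\iint\hat g_1(r,t)\,U_{r,t}\,dr\,dt$ to $U$. By
\eqref{shell}, \eqref{rho} and \eqref{xi},
\[
|\hat g_1|\le Ce^{-Nt}\big(t^{\alpha-\delta}+t^{\alpha+\frac32}\big)\,w^{-1}(1+|r-1|/w)^{-2}.
\]
By \eqref{rho} and Lemma \ref{resp}, we may replace $\tilde\varrho$, $\Lambda$ and $U_{r,t}$ by
their values at $r=1$, with an error $o(1)$ that is uniform in $\bu$. Moreover
$2\int\Psi_r\chi_r\,dr=4\gamma\,\Xi\int\Psi_{rr}^2\,dr$. Using \eqref{EE}, we conclude that
\begin{equation}\label{wlim}
\Big\|U-B\int_0^\infty m(t)\,U_{1,t}\,dt\Big\|_*
\le CB\int_0^\infty t^{\frac12}\Lambda(1,t)E(t)\,dt+o(1)
\end{equation}
as $w\to0$, where $C$ is independent of $N$ and, for $|x|=1$,
\begin{equation}\label{m}
m(t)Y(x)=\tilde\varrho(x,t)E(t)+4N\Lambda(1,t)\,\Xi(x,t)E_2(t).
\end{equation}

\textbf{Step 5. The temperature perturbation.}
From now on constants are independent of $N$. Fix $x$ with $|x|=1$ and $Y(x)\neq0$. For
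$y\in\R^d$ let $y_s=y+\frac st(x-y)$. We use
\begin{gather*}
G_{\kappa(t-s)}(x-y')\,G_{\kappa s}(y'-y)=G_{\kappa t}(x-y)\,G_{\kappa s(t-s)/t}(y'-y_s),\\
-\nabla G_{\kappa s}(y'-y)=\Big(\frac{x-y}{2\kappa t}+\frac{y'-y_s}{2\kappa s}\Big)G_{\kappa s}(y'-y).
\end{gather*}
Insert these identities into the definition of $\varrho$ and integrate in $y'$. In the term
with $x-y$, replacing $\bu(y',s)$ by $\bu(y_s,s)$ changes the Gaussian average by at most
$C(\kappa s)^{1/8}[\bu]_{1/4}$. The average of the term with $y'-y_s$ is at most
$C(\kappa s)^{-1/2}\|\bu\|_{L^\infty}$. At the point $x$ we also have
$\xi\Lambda_r=\nabla\Lambda\cdot\int_0^t\bu(x,s)\,ds$. Since $1/(2\kappa)=16N$, it follows from
\eqref{ut} that
\begin{equation}\label{bridge}
\tilde\varrho(x,t)=N\int\Lambda_0(y)\,G_{\kappa t}(x-y)\big(H(y,t)+H'(y,t)\big)dy,
\end{equation}
where
\begin{gather*}
H=16\,\frac{x-y}t\cdot\int_0^t\big[\bu(y_s,s)-\bu(x,s)\big]ds,\\
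|H'|\le CN^{-\frac18}\big(|x-y|\,t^{\alpha-\frac12}+t^\alpha\big).
\end{gather*}

\textbf{Step 6. The limit $N\to\infty$.}
By \eqref{B}, the measure
\[
d\pi=BN\,E(t)\,\Lambda_0(y)\,G_{\kappa t}(x-y)\,dy\,dt
\]
has mass $J$. We claim that, for every neighborhood $\mathcal U$ of $(\frac32x,1)$,
\begin{equation}\label{conc}
\int_{\mathcal U^c}(|y|+t+t^{-1})^M\,d\pi\to0\qquad(N\to\infty).
\end{equation}
By \eqref{Eas}, the density of $\pi$ is at most $CBN(N/t)^{d/2}\Lambda_0e^{-NI}$, where
$I=8|x-y|^2/t+2t$. The only point of $\operatorname{supp}\Lambda_0$ nearest to $x$ is
$\frac32x$. So on $\operatorname{supp}\Lambda_0\times(0,\infty)$ we have $I\ge4$, with equality
only at $(\frac32x,1)$, and $I\ge4+c$ outside $\mathcal U$. The function $\Lambda_0e^{-I}$ is
integrable against all powers of $|y|$, $t$ and $t^{-1}$. Thus the integral in \eqref{conc} is at
most $CBN^{1+d/2}e^{-(4+c)N}$. On the other hand, integrating near $(\frac32x,1)$ and using the
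lower bound in \eqref{Eas}, we get $J\ge c_\sigma BNe^{-(4+\sigma)N}$ for every $\sigma>0$. This
proves \eqref{conc}.

The first term on the right-hand side of \eqref{wlim} equals $CN^{-1}\int t^{1/2}d\pi$, which
tends to zero. By \eqref{m} and \eqref{bridge},
\[
Y(x)\,B\int_0^\infty m(t)U_{1,t}\,dt=\int\Big(H+H'+4\,\Xi\,\frac{E_2}E\Big)U_{1,t}\,d\pi .
\]
The functions $H$ and $\Xi$ have polynomial bounds. They are equicontinuous at $(\frac32x,1)$
for $\|\bu\|_\cX\le1$, because $\bu$ is H\"older continuous in space and belongs to $L^{4/3}$ in
time. At that point
\begin{align*}
H&=-8Y(x)\int_0^1\Big[\hat u\Big(1+\frac{1-s}2,s\Big)-\hat u(1,s)\Big]ds,\\
4\,\Xi&=8Y(x)\int_0^1\frac{1-s}2\,\partial_r\hat u(1,s)\,ds ,
\end{align*}
so $H+4\Xi=-8Y(x)\ell(\bu)$. The lemma now follows from \eqref{Eas}, \eqref{conc} and
Lemma \ref{resp}.
\end{proof}

\subsection{Proof of Proposition \ref{mode}}

The fields $\cS^kU_{1,1}$ with $k\le0$ vanish for $t<1$. Therefore
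\[
\ell(V_z)=p(z):=\sum_{k\ge1}c_kz^k,\qquad c_k=\ell(\cS^kU_{1,1}).
\]
The $c_k$ are bounded, by \eqref{gain} and the proof of Lemma \ref{resp}.

We first choose $\mu$ so that $c_1\ne0$. Let $\mathbf f=-\nabla\cdot(Y\be\otimes\be\,dS_1)$. As
$\mu\to0$, $U_{1,1}(t)$ converges to $\Pi\mathbf f$ in $C^1_{\rm loc}(\{r>1\})$, uniformly for
$1<t\le K^2$. In that region
\[
\Pi\mathbf f=-\nabla\Delta^{-1}\nabla\cdot\mathbf f=c\,\nabla(r^{-d}Y),
\]
where $c$ is a nonzero multiple of $\langle\mathbf f,\nabla(x_1x_2)\rangle=2\int Y^2dS_1\ne0$.
The radial coefficient of this field is a nonzero multiple of $r^{-d-1}$, which is strictly
convex. The integrand in \eqref{ell} is a first order Taylor remainder, so $c_1$ has a nonzero
limit. We fix $\mu$ small.

By the open mapping theorem we can now fix $J$ so large that $1+8Jp$ has a zero $z_0$ with
$0<|z_0|<K^{-2}$. Let $D\subset\{0<|z|<K^{-2}\}$ be a closed disc around $z_0$ with no zero on
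its boundary. Write
\[
\cK(z)=-8JV_z\,\ell(\cdot)+\mathcal E(z).
\]
By Lemma \ref{rank}, $\sup_D\|\mathcal E\|$ is as small as we wish if $N\ge N_0$, $w\le w_0(N)$
and $\beta=0$. If $\delta=0$, this remains true for small $\beta$, on which $\cK$ depends
affinely. By Rouch\'e's theorem, the analytic function
$1+8J\ell\big((I-\mathcal E(z))^{-1}V_z\big)$ vanishes at some $z\in D$. Then
$\bu=(I-\mathcal E(z))^{-1}V_z$ is nonzero and $\cK\bu=\bu$.

Finally, $\|\bu\|_{L^\infty}$ is locally in $L^{4/3}$ in time. The Hardy--Littlewood--Sobolev
inequality puts $\|F[\bu]\|_{L^\infty}$ locally in $L^4$, and it is integrable near $t=0$ by
\eqref{floq}. So $\bu=\cK\bu$ is bounded for $1<t<K^2$, and $\bu\in X_\alpha$. \qed

\section{The Nonlinear Problem}

\subsection{Preliminaries}

Assume \eqref{sep}, and fix $\Phi,\Lambda,B,\beta_0$ as in Section 3. We may suppose that
$\Omega$ contains the ball $\{r\le5r_0\}$. Let $\zeta_0,\zeta_1$ be radial cut-offs with values
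in $[0,1]$, such that $\zeta_0=1$ for $r\le r_0$, $\zeta_0=0$ for $r\ge2r_0$, $\zeta_1=1$ for
$r\le3r_0$ and $\zeta_1=0$ for $r\ge4r_0$. We use the variable $\rho=-\lambda_0b\theta$, so that
$\lambda(\theta)=\lambda_0a+\rho$. The data are
\begin{equation}\label{data}
\bu_0=\mathbf0,\qquad\phi_0=1-\zeta_0+A\zeta_0\Phi(\cdot,0),\qquad\rho_0=BA^{-2}\zeta_0\Lambda_0 .
\end{equation}
Here $A>0$ is so small that $|\phi_0|\le1$. If $\delta=0$, we set $\beta=\lambda_0aA^2$ and also
require $\beta\le\beta_0$. The functions
\[
\bar\phi=1+\zeta_1(e^{\gamma t\Delta}\phi_0-1),\qquad\bar\rho=\zeta_1e^{\kappa t\Delta}\rho_0
\]
are radial, satisfy the boundary conditions, and solve the heat equations up to errors $O(t^M)$.
The differences $\phi_0-A\Phi(\cdot,0)$ and $\rho_0-BA^{-2}\Lambda_0$ are Lipschitz and vanish
near the origin. Hence, in $\Omega$ and for $t\le1$,
\begin{equation}\label{close}
|\nabla\bar\phi-A\nabla\Phi|+|\nabla\bar\rho-BA^{-2}\nabla\Lambda|\le C,\qquad
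|\bar\rho-BA^{-2}\Lambda|\le C(|x|+\sqrt t).
\end{equation}

\begin{lemma}\label{inv}
There is $\alpha\in(\frac34,\frac78)$ such that $I-\cK$ is invertible on $X_\alpha$.
\end{lemma}

\begin{proof}
Identify $\bu$ with the sequence $\bu_k=\cS^k\bu|_{1<t<K^2}$ in $L^\infty(\R^d\times(1,K^2))$.
The norm of $X_\alpha$ is equivalent to $\sup_kK^{-2\alpha k}\|\bu_k\|_{L^\infty}$. Since $\cK$ is
causal and commutes with $\cS$,
\[
(\cK\bu)_k=\sum_{j\ge0}\cK_j\bu_{k-j},\qquad\|\cK_j\|\le C_\sigma K^{2\sigma j}\quad
\text{for all }\sigma>\delta .
\]
Each $\cK_j$ is compact. Indeed, the corresponding stress is bounded by $C(1+|x|)^{\delta-1}$, so
by \eqref{oseen} the image of the unit ball is uniformly H\"older continuous and decays uniformly
at infinity.

Thus $\sum_jz^j\cK_j$ is an analytic family of compact operators in $|z|<K^{-2\delta}$. It
represents $\cK$ on the fields satisfying \eqref{floq}. Since $\|\cK\|_{X_\sigma\to X_\sigma}<1$
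for large $\sigma$, the operator $I-\sum_jz^j\cK_j$ is invertible for small $z\neq0$. By the
analytic Fredholm theorem \cite{St}, it is then invertible outside a discrete set. Choose
$\alpha$ so that the circle $|z|=K^{-2\alpha}$ avoids this set. Near that circle the inverse has
a Laurent series $\sum_jz^j\mathcal G_j$ with $\sum_jK^{-2\alpha j}\|\mathcal G_j\|<\infty$.
Convolution with $(\mathcal G_j)$ is the inverse of $I-\cK$ on $X_\alpha$.
\end{proof}

We fix this $\alpha$, and write $X(T)$ for the space of real fields in $X_\alpha$ restricted to
$0<t<T$.

\subsection{Estimates for the remainder}

Let $\bv$ belong to the unit ball of $X(T)$. Let $\phi,\theta$ solve \eqref{ac}--\eqref{ini} with
velocity $\bv|_\Omega$ and data \eqref{data}. Define
\begin{gather*}
F_*=(\lambda_0a+\rho)\nabla\phi\otimes\nabla\phi
-(\lambda_0a+\bar\rho)\nabla\bar\phi\otimes\nabla\bar\phi,\\
\mathcal M(\bv)=\cR_\Omega\big(\theta\mathbf g-\nabla\cdot(\bv\otimes\bv+F_*)\big),\qquad
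\cR_\Omega\mathbf f=\int_0^te^{-\mu(t-s)S}\Pi\mathbf f\,ds,
\end{gather*}
and extend $\mathcal M(\bv)$ by zero outside $\Omega$. The stress subtracted in $F_*$ is radial,
so its divergence is a gradient. Fixed points of $\mathcal M$ therefore solve
\eqref{ns}--\eqref{ini}.

\begin{lemma}\label{rem}
There is $\eta>0$ such that, for small $T$, the map $\mathcal N=\mathcal M-\cK$ from the unit
ball of $X(T)$ to $X(T)$ is bounded by $CT^\eta$ and has Lipschitz constant at most $CT^\eta$.
\end{lemma}

\begin{proof}
Let $2\eta=\delta$ if $\delta>0$, and $2\eta=\frac1{16}$ if $\delta=0$. We write
$Q=\cO(t^\sigma)$ if the map $\bv\mapsto Q(t)\in L^\infty$ is bounded by $Ct^\sigma$ and has
Lipschitz constant at most $Ct^\sigma$ on the unit ball. This notation is compatible with sums,
products and Duhamel integrals.

\textbf{Step 1. The scalar equations.}
The functions $\psi=\phi-\bar\phi$ and $\vartheta=\rho-\bar\rho$ have zero initial and boundary
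values, and
\begin{align*}
\psi_t-\gamma\Delta\psi&=-\bv\cdot\nabla\bar\phi-\bv\cdot\nabla\psi-\gamma W'(\bar\phi+\psi)+\cO(t^M),\\
\vartheta_t-\kappa\Delta\vartheta&=-\bv\cdot\nabla\bar\rho-\bv\cdot\nabla\vartheta+\cO(t^M).
\end{align*}
By \eqref{dir}, \eqref{bg} and \eqref{close}, the contraction principle solves these equations for
small $T$, with
\begin{equation}\label{psi}
\psi,\ t^{\frac12}\nabla\psi=\cO(t^{\alpha+\frac\delta2}),\qquad
\vartheta,\ t^{\frac12}\nabla\vartheta=\cO(t^{\alpha-\delta}).
\end{equation}
The right-hand sides are then $-A\bv\cdot\nabla\Phi+\cO(1)$ and
$-BA^{-2}\bv\cdot\nabla\Lambda+\cO(1)$. For $r\ge r_0$ the main terms are $\cO(1)$ as well. For
their parts in $r\le r_0$, the solutions in $\Omega$ and in $\R^d$ differ by $\cO(t^M)$ together
with their gradients, as one sees by multiplying the latter by $\zeta_1$. Hence, in $\Omega$,
\begin{equation}\label{cmp}
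\nabla\psi=A\nabla\varphi[\bv]+\cO(t^{\frac12}),\qquad\vartheta=BA^{-2}\varrho[\bv]+\cO(t).
\end{equation}

\textbf{Step 2. The stress.}
By \eqref{psi},
\[
F_*=(\lambda_0a+\bar\rho)(\nabla\bar\phi\otimes\nabla\psi+\nabla\psi\otimes\nabla\bar\phi)
+\vartheta\,\nabla\bar\phi\otimes\nabla\bar\phi+\cO(t^{2\alpha-1}).
\]
By \eqref{bg} and \eqref{close}, $|\bar\rho\nabla\bar\phi-BA^{-1}\Lambda\nabla\Phi|\le Ct^{-\delta}$.
If $\delta>0$, the term with $\lambda_0a$ is $\cO(t^{\alpha-1+\delta})$. If $\delta=0$, it gives the
term with $\beta$ in $F[\bv]$. All other errors arising from \eqref{close} and \eqref{cmp} are
$\cO(t^{-\delta/2})$. Since $\alpha<\frac78$,
\[
\bv\otimes\bv+F_*=F[\bv]+\cO(t^{\alpha-1+2\eta}).
\]
Also $\theta\mathbf g=\cO(t^{-\delta})$. By \eqref{stokes},
\[
\mathcal M(\bv)=-\cR_\Omega\nabla\cdot F[\bv]+\cO(t^{\alpha-\frac12+\eta}).
\]

\textbf{Step 3. The boundary.}
Split $F[\bv]=F_1+F_2$, where $F_1$ is the part in $r\le r_0$. By \eqref{bg} and \eqref{lin},
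\[
\|F_1\|_{L^1}+\|F_2\|_{L^\infty}\le Ct^{\alpha-\frac{1+\delta}2}\|\bv\|_{X(T)} .
\]
So $\cR\nabla\cdot F_2$ and $\cR_\Omega\nabla\cdot F_2$ are both $\cO(t^{\alpha-1/2+\eta})$.

Let $V=\cR\nabla\cdot F_1$. By \eqref{oseen}, in $r\ge2r_0$ we have
$V=\cO(t^{\alpha+(1-\delta)/2})$ and $V_t=\cO(t^{\alpha-(1+\delta)/2})$, together with all spatial
derivatives. The function $\nabla\zeta_1\cdot V$ has mean zero. Bogovski\u{\i}'s operator \cite{Ga}
gives a field $Z_0$, compactly supported in $2r_0<r<5r_0$, with this divergence and the same
bounds. Then $Z=(1-\zeta_1)V+Z_0$ is solenoidal and equals $V$ on $\Gamma$. By uniqueness for the
Stokes problem,
\[
\cR_\Omega\nabla\cdot F_1-V=-Z+\cR_\Omega(Z_t-\mu\Delta Z)\qquad\text{in }\Omega .
\]
The right-hand side is $\cO(t^{\alpha-1/2+\eta})$, and so is $V$ outside $\Omega$. Thus
$\mathcal N(\bv)=\cO(t^{\alpha-1/2+\eta})$, which is the assertion.
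\end{proof}

\subsection{Proof of Theorems \ref{th3} and \ref{th2}}

\textbf{Step 1. A family of solutions.}
The mode in Proposition \ref{mode} has an exponent larger than $1$, so its norm in $X_\alpha$ on
$(0,T)$ tends to zero with $T$. By \eqref{floq} it does not vanish identically on $(0,T)$. Fix
$T\le1$ small. Let $\bu_*$ be the real or the imaginary part of the mode, chosen so that
$0<\|\bu_*\|_{X(T)}\le\frac12$. For $c\in[-1,1]$ consider
\begin{equation}\label{fix}
\bv=c\,\bu_*+(I-\cK)^{-1}\big(\mathbf 1_{t<T}\,\mathcal N(\bv)\big)\qquad\text{on }(0,T).
\end{equation}
By Lemmas \ref{inv} and \ref{rem}, the right-hand side is a contraction of the unit ball of
$X(T)$. Let $\bv^c$ be its fixed point. Since $\cK$ is causal and $\cK\bu_*=\bu_*$, we get
$(I-\cK)\bv^c=\mathcal N(\bv^c)$ on $(0,T)$, that is, $\bv^c=\mathcal M(\bv^c)$. In particular
$\bv^c$ vanishes outside $\Omega$. If $\bv^c=\bv^{c'}$, then \eqref{fix} gives
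$(c-c')\bu_*=\mathbf0$ on $(0,T)$. So the velocities $\bu=\bv^c|_\Omega$ are pairwise distinct.

\textbf{Step 2. Regularity.}
We have $\|\bu(t)\|_{L^\infty}\le t^{\alpha-1/2}\le t^{1/4}$. For positive times $\bu$, $\phi$,
$\theta$, $\nabla\phi$ and $\nabla\theta$ are bounded, so the solution is smooth by the usual
parabolic bootstrap. The maximum principle gives $|\phi|\le1$ and $\rho\ge0$, and hence
$\lambda(\theta)\ge\lambda_0a$. It also bounds $\theta$ when $\delta=0$.

The data belong to $L^2$, so $\bar\phi,\bar\rho\in C([0,T];L^2)\cap L^2(0,T;H^1)$. By \eqref{psi}
the same holds for $\phi$ and $\theta$, and
\[
|F_*|\le Ct^{\alpha-\frac{1+\delta}2}(|\nabla\phi|+|\nabla\bar\phi|)\in L^2(\Omega\times(0,T)).
\]
The energy theory of the Stokes system gives $\bu\in C([0,T];\mathbf H)\cap L^2(0,T;\mathbf V)$
and $\bu_t\in L^2(0,T;\mathbf V')$. Finally, $\phi$ and $\theta$ solve heat equations with
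right-hand sides in $L^2(\Omega\times(0,T))$. Each of them therefore belongs to
$C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)$ as soon as its initial value is in $H^1$.

\textbf{Step 3. Choice of $\delta$.}
The data are smooth away from the origin, and by \eqref{bg}
\[
|\nabla\phi_0|\le Cr^{\delta-1},\qquad|\theta_0|\le Cr^{-2\delta},\qquad
|\nabla\theta_0|\le Cr^{-2\delta-1}.
\]
The choice $\delta=0$ gives Theorem \ref{th3} and Theorem \ref{th2}(2). For $d=2$ and
$\delta=\min\{\frac1{16},\frac1{2p}\}$ we have $\phi_0\in H^1\cap C(\overline\Omega)$ and
$\theta_0\in L^p$. This gives Theorem \ref{th2}(1). \qed

\subsection{Proof of Theorem \ref{thu}}

The argument is of Kato's type \cite{Ka}. Let $(\bu_i,\phi_i,\theta_i)$, $i=1,2$, be regular weak
solutions with the same data. Put
\[
q=\|\phi^\flat\|_{L^\infty},\qquad\lambda^*=\lambda_0(a+|b|\|\theta_0\|_{L^\infty}),\qquad
U=\sup_{t\le T}\|\bu_1-\bu_2\|,
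\]
and let $o(1)$ refer to $T\to0$. The velocities and $W'(\phi_i)$ are bounded. So \eqref{dir} and
the maximum principle give
\[
\|\nabla\phi_i(t)\|_{L^\infty}\le C(q+o(1))t^{-1/2},\qquad
\|\theta_i(t)\|_{L^\infty}\le\|\theta_0\|_{L^\infty}.
\]
Apply Duhamel's formula in $L^2$ to the differences, with the convection of $\theta$ written in
divergence form. For small $T$ this yields
\[
\|\nabla(\phi_1-\phi_2)\|\le C(q+o(1))U,\qquad
\|\theta_1-\theta_2\|\le C\|\theta_0\|_{L^\infty}t^{1/2}U .
\]
The two capillary stresses therefore differ in $L^2$ by at most
$C\lambda^*(q+o(1))^2t^{-1/2}U$. The $L^2$ version of \eqref{stokes} gives
$U\le(C\lambda^*q^2+o(1))U$. If $c_0$ is small, then $U=0$ for small $T$. Afterwards the solutions
are smooth, and they agree by Gronwall's inequality.

For the data \eqref{data} with $\delta=0$, take $\phi^\sharp=1-\zeta_0$ and
$\phi^\flat=A\zeta_0\Phi(\cdot,0)$. The last assertion follows by choosing $A$ so small that
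$2\lambda_0aA^2\|\Phi(\cdot,0)\|_{L^\infty}^2\le c_0$. \qed

\section{Conclusion}

For rough data, a restriction on the temperature in the theory of \eqref{ns}--\eqref{ini} is
necessary and not only a feature of the energy method. A large temperature can set a fluid at rest
in motion in infinitely many ways, although the surface tension is positive and the velocity is
bounded. Our examples have a point singularity at the initial time, and they require constant
diffusivities that satisfy \eqref{sep}. They do not cover two dimensional data with
$\phi_0,\theta_0\in H^1\cap L^\infty$, and they give no singularity at a positive time.

\end{document}
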